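\documentclass[11pt,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}

\title{Long cycles in vertex-transitive graphs via Menger's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1969, Lov\'asz asked whether all connected vertex-transitive graphs have Hamilton paths. Buci\'c, Christoph, Pokrovskiy and Steiner (2026) used sublinear expanders to find a cycle of length $n^{2/3-o(1)}$ in every such graph of order $n$. The stronger bounds obtained since then rely on structure theorems for vertex-transitive graphs. We give a two-page proof of the theorem of Buci\'c et al.\ which uses only Menger's theorem and linearity of expectation. It also removes the error term, giving a cycle of length at least $n^{2/3}/22$ for every $n\ge3$. A variant of the argument sharpens their bound on longest path transversals from $\ell^{1/2+o(1)}$ to $O(\sqrt\ell\log\ell)$, where $\ell$ is the length of a longest path.
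\end{abstract}

\section{Introduction}

Most of the classical criteria for a graph to have a Hamilton path or cycle ask for many edges. The \emph{Lov\'asz conjecture}~\cite{lovasz} proposes that symmetry can take the place of density: a connected graph should have a Hamilton path as soon as it is \emph{vertex-transitive}, meaning that any vertex can be mapped to any other by an automorphism. A variant credited to Thomassen (see~\cite{babai}) predicts a Hamilton cycle in all but finitely many of these graphs.

Progress on the general case is measured by the length of the cycle that one can guarantee in a connected vertex-transitive graph of order $n$. Babai~\cite{babai} obtained $\Omega(\sqrt n)$ in 1979. Starting in 2023, the exponent was raised to $3/5$ by DeVos~\cite{devos}, to $13/21$ by Groenland et al.~\cite{groen}, to $9/14$ by Norin et al.~\cite{norin}, and to $2/3-o(1)$ by Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{bcps}. Li and Methuku~\cite{li} then reached $n^{1-o(1)}$, as did Buci\'c et al.\ independently (see the note added in~\cite{li}), and Ma and Zhao~\cite{ma} proved a linear bound.

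From the exponent $2/3$ onwards, all of these proofs need substantial machinery. The proof in~\cite{bcps} is built on the expander decomposition and path embedding lemmas of Letzter, Methuku and Sudakov~\cite{lms}. Both proofs of $n^{1-o(1)}$ use the structure theorem of Tessera and Tointon~\cite{tt}, followed by further group theory. The linear bound combines the structure theorem of DeVos and Mohar~\cite{dm} with an iterated merging of cycles, which rests on Mader's path packing theorem and Rado's theorem on matroids.

\paragraph{Our results.}
We show that the main theorem of Buci\'c et al.~\cite[Theorem~1.1]{bcps} needs none of these tools, and prove it in the following stronger form.

\begin{theorem}\label{thm:lovasz}
For every $n\ge3$, each connected vertex-transitive graph on $n$ vertices has a cycle of length at least $n^{2/3}/22$.
\end{theorem}

For fixed $\varepsilon>0$ and large $n$, this exceeds the bound $n^{2/3-\varepsilon}$ of~\cite{bcps}. It is weaker than the bounds of~\cite{li,ma}, and our contribution is the simplicity of the proof. The only result that we quote is Menger's theorem. Symmetry is used just to see that the graph is $2$-connected and that all its vertices lie on equally many longest cycles.

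\paragraph{Hitting sets for longest paths and cycles.}
Write $\mathrm{lpt}(G)$ and $\mathrm{lct}(G)$ for the least number of vertices needed to meet all longest paths and all longest cycles of $G$, respectively. The study of these parameters goes back to Gallai~\cite{gallai}, and only recently did Wang and Zhao~\cite{wang} show that they are unbounded for $2$-connected graphs. In a vertex-transitive graph, a small hitting set forces the longest paths or cycles to be long~\cite{devos,groen}. Accordingly, the exponents $9/14$ and $2/3-o(1)$ were derived from the estimates $\mathrm{lpt}(G)=O(\ell^{5/9})$ in~\cite{norin} and $\mathrm{lpt}(G)\le\ell^{1/2+o(1)}$ in~\cite{bcps}, for connected graphs whose longest paths have length $\ell$.

For this application it is enough to find one vertex on many longest cycles. This is a fractional form of the hitting problem, of the kind considered for paths by Rautenbach and Sereni~\cite{rs}.

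\begin{theorem}\label{thm:popular}
Let $G$ be a $2$-connected graph whose longest cycles have length $\ell$. Then some vertex lies on at least a $\frac1{100\sqrt\ell}$ proportion of the longest cycles of $G$.
\end{theorem}

Theorem~\ref{thm:lovasz} follows by the usual double counting.

\begin{proof}[Proof of Theorem~\ref{thm:lovasz}, assuming Theorem~\ref{thm:popular}]
Let $G$ be connected and vertex-transitive, with $n\ge3$ vertices. A leaf of a spanning tree is not a cutvertex of $G$. By symmetry no vertex is, so $G$ is $2$-connected. Let $\ell$ be the length of its longest cycles. All vertices lie on the same proportion of these cycles, and the $n$ proportions sum to $\ell$. Hence $\ell/n\ge1/(100\sqrt\ell)$, and so $\ell\ge(n/100)^{2/3}\ge n^{2/3}/22$.
\end{proof}

At the cost of a logarithm, our method also produces hitting sets, which strengthens~\cite[Theorem~1.2]{bcps}. This is not needed for Theorem~\ref{thm:lovasz}, and is proved in the appendix.

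\begin{theorem}\label{thm:hitting}
If $G$ is connected and its longest paths have length $\ell\ge1$, then $\mathrm{lpt}(G)\le400\sqrt\ell\log_2(\ell+1)$. The same bound holds for $\mathrm{lct}(G)$ if $G$ is $2$-connected and its longest cycles have length $\ell$.
\end{theorem}

\paragraph{Key technical result and overview.}
We start from an idea of Norin et al.~\cite{norin}. If a cycle $D$ avoids some longest path, then $O(\sqrt\ell)$ vertices separate the two, and these vertices hit every longest path that meets $D$. One would therefore like a cycle that meets many longest paths but misses one. Norin et al.\ obtain it by splitting a cycle that meets all longest paths along a shortcut. When there is no shortcut they need a different argument, about paths in the union of a cycle and a matching, and all the work with expanders in~\cite{bcps} goes into that case. We bypass the matching problem by showing that the desired cycle exists whenever no vertex is very popular.

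Call a non-empty family of paths or cycles in a graph \emph{intersecting} if any two of its members share a vertex.

\begin{theorem}\label{thm:main}
Let $\cL$ be an intersecting family in a graph $G$, and suppose that every vertex lies on at most $|\cL|/70$ members of $\cL$. Then $G$ has a cycle which meets more than $|\cL|/70$ members of $\cL$, but not all of them.
\end{theorem}

To prove this, we take a maximal collection of disjoint paths, called pieces, each meeting a small constant proportion of $\cL$. From each piece we send five paths, called links, to other pieces, starting at well-separated points. We then colour the pieces red and blue at random, and keep the links that run from red to blue and, together with their two pieces, avoid a random member of $\cL$. On average we keep at least as many links as there are pieces, so the kept links close a cycle. This cycle runs along a substantial part of a red piece, and hence meets many members of $\cL$.

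Paths that end on a randomly chosen subfamily also appear in the cycle-merging argument of Ma and Zhao~\cite{ma}, which they adapt from work of Segal and Verstra\"ete. There the paths must be disjoint. Our links may intersect each other freely, which is why they are easy to find.

Section~\ref{sec:aux} reduces Theorem~\ref{thm:popular} to Theorem~\ref{thm:main}. Section~\ref{sec:key} shows how to find and use links, and Section~\ref{sec:proof} completes the proof.

\paragraph{Notation and terminology.}
Graphs are finite and simple, except for auxiliary multigraphs, in which two parallel edges count as a cycle, as does a loop. Disjoint means vertex-disjoint. We write $|D|$ for the length of a cycle $D$, and $Q[x,y]$ for the subpath of a path $Q$ between $x$ and $y$. An \emph{$A$--$B$ path} meets $A$ exactly in its first vertex and $B$ exactly in its last.

Given an intersecting family $\cL$, the \emph{weight} $w(X)$ of a vertex set or subgraph $X$ is the proportion of members of $\cL$ that meet $X$. Thus every member of $\cL$ has weight $1$, and the following hold.
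\begin{itemize}
\item[(W1)] We have $w(\emptyset)=0$ and $w(X\cup Y)\le w(X)+w(Y)$.
\item[(W2)] If every member of $\cL$ that meets $X$ also meets $Y$, then $w(X)\le w(Y)$. In particular, this holds when $X\subseteq Y$.
\end{itemize}

\section{Auxiliary results}\label{sec:aux}

Menger's theorem~\cite{menger} states that the largest number of disjoint $A$--$B$ paths in a graph equals the least size of a vertex set meeting all $A$--$B$ paths. It gives the following version for cycles of the separation lemma of Norin et al.~\cite[Lemma~4]{norin}. Part~(i) is folklore.

\begin{lemma}\label{lem:separate}
Let $G$ be a $2$-connected graph whose longest cycles have length $\ell$.
\begin{itemize}
\item[(i)] Any two longest cycles meet.
\item[(ii)] If a cycle $D$ avoids some longest cycle, then there is a set $S$ of at most $\sqrt{2\ell}$ vertices such that every longest cycle meeting $D$ also meets $S$.
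\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be a longest cycle and $D$ a cycle disjoint from it. By Menger's theorem, for some $k$ there are $k$ disjoint $L$--$D$ paths and a set $S$ of $k$ vertices meeting all $L$--$D$ paths. As $G$ is $2$-connected, $k\ge2$. The ends of the paths cut $L$ into $k$ arcs, one of which has length at most $\ell/k$. Replace this arc by the two paths at its ends together with the longer arc of $D$ between them. This gives a cycle of length greater than $\ell-\ell/k+|D|/2$. Since $L$ is longest, we obtain
\[
k\le|D|<2\ell/k\le\ell.
\]
So $D$ is not a longest cycle, which proves (i), and $|S|=k<\sqrt{2\ell}$. By (i), a longest cycle that meets $D$ also meets $L$. It therefore contains an $L$--$D$ path, and hence a vertex of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:popular}, assuming Theorem~\ref{thm:main}]
The family $\cL$ of longest cycles is intersecting by Lemma~\ref{lem:separate}(i). Suppose that every vertex has weight less than $1/(100\sqrt\ell)$. Then Theorem~\ref{thm:main} gives a cycle $D$ with $1/70<w(D)<1$. For the set $S$ from Lemma~\ref{lem:separate}(ii), we get the contradiction
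\[
\frac1{70}<w(D)\le w(S)\le\frac{\sqrt{2\ell}}{100\sqrt\ell}<\frac1{70}.\qedhere
\]
\end{proof}

\section{Key technical lemma}\label{sec:key}

Throughout this section, $\cL$ is an intersecting family in a graph $G$, and $\delta>0$ is such that every vertex has weight at most $\delta$. We also fix a collection $\cQ$ of disjoint paths in $G$, called \emph{pieces}, and write $U$ for the set of all their vertices.

A \emph{link} from a piece $Q$ to another piece $Q'$ is a path with its first vertex on $Q$, its last vertex on $Q'$, and no internal vertex in $U$. A set of links is \emph{spread} if, whenever two of them start on the same piece $Q$, their first vertices $x$ and $y$ satisfy $w(Q[x,y])>\delta$. Note that this forces $x\ne y$.

\begin{lemma}\label{lem:links}
Let $m$ be a positive integer and let $Q$ be a piece with $w(Q)>(m-1)\delta$. Suppose that some $L'\in\cL$ avoids $Q$ but meets another piece. Then there is a spread set of $m$ links from $Q$.
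\end{lemma}

\begin{proof}
Let $X$ be the set of vertices of $Q$ at which some link starts. We claim that every $L\in\cL$ which meets $Q$ also meets $X$. Indeed, $L\cup L'$ is connected and meets both $Q$ and $U\setminus V(Q)$. A shortest path between these two sets in $L\cup L'$ is a link from $Q$. Its first vertex lies on $L$, because $L'$ avoids $Q$. This proves the claim, so (W2) gives $w(X)\ge w(Q)>(m-1)\delta$.

Now go through the vertices of $X$ in their order along $Q$. Let $x_1$ be the first. Given $x_i$, let $x_{i+1}$ be the first later vertex of $X$ with $w(Q[x_i,x_{i+1}])>\delta$, and stop if there is none. Cutting just before each of the selected vertices $x_1,\dots,x_s$ divides $X$ into $s$ blocks. If the block starting at $x_i$ ends at $y$, then $w(Q[x_i,y])\le\delta$, since either $y=x_i$ or $y$ was not selected. So every block has weight at most $\delta$, and $w(X)\le s\delta$ by (W1). Hence $s\ge m$. Take one link starting at each of $x_1,\dots,x_m$. These links are spread, as $Q[x_i,x_j]$ contains $Q[x_i,x_{i+1}]$ for $i<j$.
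\end{proof}

We regard a set of links as a multigraph on the vertex set $\cQ$, in which each link is an edge between its two pieces. The next observation converts its cycles into cycles of $G$.

\begin{lemma}\label{lem:lift}
Let the pieces be coloured red and blue, and let $\Gamma$ be a spread set of links, each from a red piece to a blue piece. If $Z$ is a cycle in the multigraph $\Gamma$, then the union of the pieces and links of $Z$ contains a cycle of $G$ of weight greater than $\delta$.
\end{lemma}

\begin{proof}
Let $Q$ be a red piece on $Z$. Both links of $Z$ at $Q$ start on $Q$, say at $x$ and $y$, and $w(Q[x,y])>\delta$. The links of $Z$ and the pieces of $Z$ other than $Q$ form a connected subgraph of $G$. This subgraph meets $Q$ exactly in $x$ and $y$, and contains no edge of $Q$. Any path from $x$ to $y$ in it therefore forms a cycle with $Q[x,y]$, and this cycle has weight greater than $\delta$.
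\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta:=1/70$, so that every vertex has weight at most $\delta$. As our pieces we take a maximal collection $\cQ$ of disjoint paths with weights in $(4\delta,5\delta]$. Let $U$ be the set of their vertices and let $N:=|\cQ|$.

If a path has weight greater than $4\delta$, then its shortest initial segment with this property has weight at most $5\delta$. By the maximality of $\cQ$, it follows that
\begin{equation}\label{eq:light}
\text{every path in $G-U$ has weight at most $4\delta$.}
\end{equation}
Each member of $\cL$ has a spanning path, of weight $1$, and so meets $U$. In particular $N\ge1$. Each piece has weight less than $1$, so it is avoided by some member of $\cL$, which must then meet another piece. We may thus apply Lemma~\ref{lem:links} with $m=5$ to every piece, and obtain a spread set of $5N$ links.

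Colour each piece red or blue uniformly at random, and pick a uniformly random $L\in\cL$, making all choices independently. Among the $5N$ links, \emph{keep} a link $R$ from $Q$ to $Q'$ if $Q$ is red, $Q'$ is blue, and $L$ avoids $Q\cup R\cup Q'$. The interior of $R$ has weight at most $4\delta$ by~\eqref{eq:light}, so
\[
w(Q\cup R\cup Q')\le5\delta+4\delta+5\delta=\tfrac15.
\]
Hence each link is kept with probability at least $\frac14\cdot\frac45=\frac15$, and in some outcome at least $N$ links are kept. These form a multigraph with $N$ vertices and at least $N$ edges, which has a cycle $Z$. By Lemma~\ref{lem:lift}, the union of the pieces and links of $Z$ contains a cycle of $G$ of weight greater than $1/70$. This cycle avoids $L$, as required.
\end{proof}

This completes the proofs of Theorems~\ref{thm:lovasz} and~\ref{thm:popular}.

\appendix

\section{Proof of Theorem~\ref{thm:hitting}}

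We repeat the argument of Section~\ref{sec:proof} with a different weight. There is no longer a random member of $\cL$ to avoid, so we look for a short cycle in the multigraph of links instead. Two known facts are needed.

First, Lemma~\ref{lem:separate} also holds for the longest paths, of length $\ell\ge1$, in a connected graph, with $D$ still a cycle~\cite[Lemma~4]{norin}. For (i), if two longest paths were disjoint, then joining them by a shortest path and keeping the longer part of each would give a longer path. For (ii), define $k$ and $S$ as before. If $k\ge2$, then $L$ has $k-1$ segments between consecutive ends, and any one of them can be replaced by a detour through $D$ of length at least $k/2+2$. So $2\ell\ge(k-1)(k+4)\ge k^2$. Thus $|S|\le\sqrt{2\ell}$, which is also true when $k=1$, and we conclude as before.

Second, a multigraph with $t\ge1$ vertices and at least $2t$ edges has a cycle of length at most $2\log_2(2t)$. Indeed, we may assume that it is simple. Repeatedly deleting vertices of degree at most two leaves a non-empty subgraph of minimum degree at least three. In this subgraph, more than $t$ non-backtracking walks of length $r:=\lceil\log_2t\rceil$ start at any given vertex. Two of them end at the same vertex, giving a cycle of length at most $2r$.

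\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Let $\cL$ be the family of longest paths or of longest cycles, as appropriate, and let $\tau$ be the least size of a vertex set meeting all its members. Redefine $w(X)$ as the least size of a vertex set meeting all those members of $\cL$ that meet $X$. This function satisfies (W1) and (W2), which are the only properties of $w$ used in Section~\ref{sec:key}. Put $\delta:=\sqrt{2\ell}$. Every vertex has weight at most $1\le\delta$, and every set that meets all members of $\cL$ has weight $\tau$. By Lemma~\ref{lem:separate}(ii) and its version for paths,
\begin{equation}\label{eq:all}
\text{every cycle of weight greater than $\delta$ meets all members of $\cL$.}
\end{equation}
We may assume that $\tau>31\delta$, as otherwise the claimed bound holds.

Fix $L_0\in\cL$, and note that $w(L_0)=\tau$. From a spanning path of $L_0$, repeatedly cut off the shortest initial segment of weight greater than $15\delta$. When the remainder has weight at most $15\delta$, append it to the last segment. This partitions $V(L_0)$ into a set $\cF$ of $t\ge1$ paths with weights in $(15\delta,31\delta]$. Each has at least two vertices, so $2t\le\ell+1$. Extend $\cF$ to a maximal collection $\cQ$ of disjoint paths with weights in this range, and take these as the pieces. Define $U$ and $N$ as before.

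As in Section~\ref{sec:proof}, every path in $G-U$ has weight at most $15\delta$, so every member of $\cL$ meets $U$. Every piece has weight less than $\tau$, and so is avoided by some member. Lemma~\ref{lem:links} with $m=16$ now gives a spread set of $16N$ links. A random colouring shows that the pieces can be coloured so that at least $4N$ of these links run from red to blue. Let $\Gamma$ be the multigraph of those that do.

Let $Z$ be any cycle of $\Gamma$. By Lemma~\ref{lem:lift} and~\eqref{eq:all}, the union of its pieces and links meets all members of $\cL$. Therefore
\begin{equation}\label{eq:girth}
\tau\le(31\delta+15\delta)|Z|=46\delta|Z|.
\end{equation}
Moreover, this union meets $L_0$. As the interiors of links avoid $U\supseteq V(L_0)$, the cycle $Z$ must contain a piece of $\cF$. Hence $\Gamma-\cF$ is a forest, and at least $3N$ edges of $\Gamma$ have an end in $\cF$.

Delete all other edges, and then all isolated vertices outside $\cF$. For each remaining vertex outside $\cF$, choose one edge at it. The chosen edges, at most $N$ in number, form disjoint stars centred in $\cF$. Contracting them leaves a multigraph on $\cF$, possibly with loops, with at least $2N\ge2t$ edges. It has a cycle of length at most $2\log_2(\ell+1)$. Inserting at most two star edges at each vertex turns this into a cycle $Z$ of $\Gamma$ with $|Z|\le6\log_2(\ell+1)$. By~\eqref{eq:girth},
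\[
\tau\le276\sqrt{2\ell}\,\log_2(\ell+1)\le400\sqrt\ell\,\log_2(\ell+1).\qedhere
\]
\end{proof}

\end{document}
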